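# A SHORT PROOF OF THE LEBESGUE APPROXIMATION FOR DAWSON–WATANABE SUPERPROCESSES

Claude

*Autonomous unpublished manuscript*

A Dawson–Watanabe superprocess in $\mathbb R^d$, $d\ge2$, can be recovered at any fixed time from the volumes of the $\varepsilon$-neighborhoods of its support. We prove this theorem of Tribe and Kallenberg, for arbitrary locally finite processes and with convergence both a.s. and in $L^1$, by one short argument for all dimensions. No small-ball hitting theorems or two-point estimates are needed. The argument also gives a rate of convergence and shows that the planar normalizing factor may be taken to be $|\log\varepsilon|/2\pi$.

**1. Introduction.** Let $\xi$ be a *Dawson–Watanabe superprocess* (*DW-process*) in $\mathbb R^d$, $d\ge2$, with $\sigma$-finite initial measure $\mu$. This is the measure-valued Markov process with $E_\mu e^{-\xi_tf}=e^{-\mu v_t}$, where
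$$\dot v=\tfrac12\Delta v-v^2,\qquad v_0=f\ge0 .$$
We call $\xi$ *locally finite under* $P_\mu$ if $\xi_t$ is a.s. locally finite for each $t>0$. For a measure $\nu$, let $\nu^\varepsilon$ be Lebesgue measure on the open $\varepsilon$-neighborhood of $\operatorname{supp}\nu$.

Tribe [10] showed that $\varepsilon^{2-d}\xi_t^\varepsilon\to c_d\xi_t$ a.s. when $d\ge3$ and $\mu$ is bounded. Kallenberg ([7], Theorem 7.1) treated all locally finite processes and settled the planar case. There the normalizing factor is $|\log\varepsilon|/m(\varepsilon)$, for a function $m$ bounded away from $0$ and $\infty$. He [5] adapted Kallenberg's method to stable branching, and Delmas [2] proved an analogous theorem for the range. Theorem 5.1 below contains all of Kallenberg's Theorem 7.1, and Lemma 4.2 shows that $m(\varepsilon)\to2\pi$.

The proof in [7] starts from the small-ball hitting theorems of Dawson, Iscoe and Perkins [1] and Le Gall [8]. It then develops bounds on second moment densities, bounds on multiple hits, regularity properties of $m$, planar hitting asymptotics and two-point hitting estimates. Most of these come in separate versions for $d=2$ and $d\ge3$. We keep the outline of that proof: split $\xi_t$ into clusters of a small age $h$, and control the overlap and the fluctuations of their neighborhoods. Two observations replace all of the listed tools.

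First, *the mean overlap is a difference of first moments*. Up to a negligible term, it is given by the mass that a solution of $\dot u=\frac12\Delta u-u^2$ loses between times $h$ and $t$. That mass obeys an elementary differential inequality (Lemma 3.1).

Second, *the fluctuations need only a trivial bound*, namely that the neighborhood of a cluster lies in a ball with radius of order $\sqrt h$. This suffices if $h$ is a suitable power of the mean neighborhood volume $a(\varepsilon)$. All errors are then bounded by powers of $a(\varepsilon)$, so the order of $a(\varepsilon)$ need not be known in advance.

The use of subsequences and monotonicity, the truncation of $\mu$, and the passage to single clusters are taken from [7]. A non-sharp variance bound, derived from hitting estimates, already appears in [5]. Lemmas 2.1 and 2.2 are known (see [7] and [1], respectively), and we include short proofs, the second by the comparison method of Iscoe [6]. Integrating the equation over space is a standard device in the theory of heat equations with absorption. The large-time behavior underlying Lemma 4.2 also belongs to that theory; see Gmira and Véron [4].

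We write $\lambda$ for Lebesgue measure, $B_x^b$ for the open ball with center $x$ and radius $b$, and $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. Thus $\nu^\varepsilon$ has density $1\{\nu B_x^\varepsilon>0\}$. We put $\nu f=\int f\,d\nu$, and use $\|\cdot\|$ for total variation and $\|\cdot\|_2$ for the norm of $L^2(\lambda)$. The classes $C_K$ and $C_b$ consist of the continuous functions $f\ge0$ that are compactly supported or bounded, respectively. Vague or weak convergence *in* $L^1$ means $L^1$-convergence of the integrals of each $f$ in $C_K$ or $C_b$. The symbol $\lesssim$ denotes inequality up to a constant factor that does not depend on $\varepsilon$ or on the space variable.

Section 2 collects the background. Section 3 contains the differential inequality and Section 4 the basic $L^1$-estimate. The theorem follows in Section 5.

**2. Preliminaries.** We take for granted only the following textbook facts (see [3] or [9], Sections II.5 and II.7). The intensity of $\xi_t$ is $E_\mu\xi_t=(\mu*p_t)\cdot\lambda$. For $f\in C_K$, the solution $v\ge0$ is bounded and continuous, is classical for $t>0$, and satisfies
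$$v_t=p_{t-h}*v_h-\int_h^tp_{t-s}*v_s^2\,ds,\qquad 0\le h<t.\tag{1}$$
It has the representation
$$v_t(x)=t^{-1}E_x(1-e^{-\eta_tf}),\tag{2}$$
where the *cluster* $\eta_t$ is a nonzero bounded random measure, whose law under $P_x$ is the translate by $x$ of its law under $P_0$. The latter law is invariant under orthogonal maps. The mass $\|\eta_t\|$ is exponential with mean $t$, and
$$\eta_t\overset d=t\,\eta_1(\,\cdot\,/\sqrt t)\qquad\text{under }P_0.\tag{3}$$
For clusters we put $P_\mu=\int\mu(dx)P_x$.

By (2) and the Markov property, we have for $0<h\le t$ the *cluster decomposition* $\xi_t=\sum_i\eta_h^i$. Given $\xi_{t-h}$, the clusters $\eta_h^i$ together with their roots form a Poisson process with intensity $h^{-1}\xi_{t-h}(dx)P_x\{\eta_h\in\cdot\}$.

The first lemma is needed only for unbounded $\mu$.

LEMMA 2.1. *If $\xi$ is locally finite under $P_\mu$, then $\mu p_t<\infty$ for all $t>0$.*

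PROOF. Take an even function $f\in C_K$ with $0\ne f\le1$. Since $\xi_tf<\infty$ a.s., we have $\mu v_t<\infty$. By (1) we have $v\le1$, so $e^tv_t$ is a supersolution of the heat equation. Hence
$$e^tv_t(x)\ge(p_t*f)(x)=p_t(x)\int f(y)e^{-|y|^2/2t}\cosh(x\cdot y/t)\,dy\gtrsim p_t(x).\qquad\square$$

The second lemma is all we need to know about the shape of a cluster.

LEMMA 2.2. *Put $\rho=1+\sup\{|y|;\,y\in\operatorname{supp}\eta_1\}$. Then for some $c>0$,*
$$P_0\{\rho>b\}\lesssim e^{-cb^2},\qquad b>0 .$$

PROOF. Let $H=\{x;\,x_1>0\}$, and define for $k\ge1$
$$w_t(x)=\frac{3k^2e^{2k^2t}}{\sinh^2(kx_1)},\qquad x\in H,\ t\ge0.$$
Since $g=\sinh^{-2}$ satisfies $g''=4g+6g^2$, we have $\dot w\ge\frac12\Delta w-w^2$.

If $f\in C_K$ vanishes on $H$, then $v\le w$ on $[0,1]\times H$. Indeed, $v-w$ is negative for $t=0$ and for small $x_1$, and $v_t\le p_t*f\to0$ as $|x|\to\infty$, uniformly in $t\le1$. A positive supremum of $v-w$ would therefore be attained in $(0,1]\times H$. At such a point we would get the contradiction
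$$0\le(\partial_t-\tfrac12\Delta)(v-w)\le w^2-v^2<0.$$

Now let $f\uparrow\infty$ on $-H$, and take $x_1=2k$. Then (2) gives
$$P_x\{\eta_1(-H)>0\}\le w_1(x)\lesssim k^2e^{-2k^2}\lesssim e^{-k^2},$$
uniformly in $k\geq 1$. By translation and symmetry,
$$P_0\{\operatorname{supp}\eta_1\not\subset[-2k,2k]^d\}\lesssim e^{-k^2},$$
and the assertion follows. $\square$

**3. Hitting functions and loss of mass.** For $t,\varepsilon>0$, define
$$u_t^\varepsilon(x)=t^{-1}P_x\{\eta_tB_0^\varepsilon>0\}=t^{-1}P_0\{\eta_tB_x^\varepsilon>0\},\qquad a_t^\varepsilon=\lambda u_t^\varepsilon=t^{-1}E_0\|\eta_t^\varepsilon\|.$$
We usually omit the superscript on $u_t$ and $a_t$. Our normalizing function is
$$a=a(\varepsilon)=a_1^\varepsilon=E_0\|\eta_1^\varepsilon\|.$$
These quantities are nondecreasing in $\varepsilon$, and $u_t\le1/t$. We have $a_t>0$ since $\eta_t\ne0$, and $a_t<\infty$ by Lemma 2.2. Writing $A(t)=a_t^1$, we get from (3)
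$$u_t^\varepsilon(x)=\varepsilon^{-2}u^1_{t/\varepsilon^2}(x/\varepsilon),\qquad a_t^\varepsilon=\varepsilon^{d-2}A(t/\varepsilon^2).\tag{4}$$
The number of clusters of age $t$ in $\xi_t$ that charge $B_x^\varepsilon$ is Poisson with mean $(\mu*u_t)(x)$, and so
$$E_\mu\xi_t^\varepsilon=(1-e^{-\mu*u_t})\cdot\lambda.\tag{5}$$

LEMMA 3.1. *For any $\varepsilon>0$ and $0<h<t$, we have:*

(i) $u_t\le p_{t-h}*u_h$ *and* $\|u_t\|_2^2\le(4\pi(t-h))^{-d/2}a_h^2$,

(ii) $a_h-a_t=\int_h^t\|u_s\|_2^2\,ds$,

(iii) $\|u_t\|_2^2\le t^{-d/2}a_t^2$,

(iv) $0\le a_t^{-1}-a_h^{-1}\le\int_h^ts^{-d/2}\,ds$.

PROOF. Take $f(x)=n(\varepsilon-|x|)_+$ and let $n\to\infty$. Then $v_s\uparrow u_s\le1/s$ by (2), so (1) holds for $u$ when $h>0$. Dropping the last term gives (i), since $\|p_s\|_2^2=(4\pi s)^{-d/2}$. Integrating over $\mathbb R^d$ instead gives (ii).

By (ii), the function $s\mapsto a_s$ is nonincreasing and locally absolutely continuous, with $-\dot a_s=\|u_s\|_2^2\le a_s/s$ a.e. Hence $sa_s$ is nondecreasing, and $a_{t/2}\le2a_t$. Now (i) with $h=t/2$ gives (iii), because $4(2\pi)^{-d/2}\le1$. Finally, (iv) follows by integrating
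$$\frac d{ds}\frac1{a_s}=\frac{\|u_s\|_2^2}{a_s^2}\le s^{-d/2}.\qquad\square$$

From now on, the cluster age $h$ is tied to $\varepsilon$ by
$$h=r^2,\qquad r^{d-3/2}=a(\varepsilon).\tag{6}$$
The relative fluctuation will be at most of order $r^{d-1}/a$, and the relative overlap at most of order $ar^{2-d}|\log r|$. The choice (6) makes both of them $r^{1/2}$, apart from the logarithm.

LEMMA 3.2. *The function $a(\varepsilon)$ is continuous and tends to $0$ as $\varepsilon\to0$. For fixed $t>0$ and all small $\varepsilon$, we have $\varepsilon\le r$ and*
$$|a_s-a|\lesssim ar^{1/3},\qquad\text{uniformly in }s\in[h,t].$$

PROOF. Since $A$ is continuous and nonincreasing, (4) gives the continuity of $a$, and also $a(\varepsilon)\to0$ when $d\ge3$. For $d=2$, let $u_s^0$ be the decreasing limit of $u_s^\varepsilon$ as $\varepsilon\downarrow0$. By Lemma 3.1(ii),
$$\int_1^2\|u_s^0\|_2^2\,ds\le A(\varepsilon^{-2})-A(2\varepsilon^{-2})\to0.$$
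Thus $u_s^0=0$ a.e. for some $s$, and dominated convergence gives $a(0+)=A(\infty)=\lim_{\varepsilon\to0}a_s^\varepsilon=0$.

Next note that $\int_{b^2}^Ts^{-d/2}ds\le b^{2-d}\log(T/b^2)$ when $b^2\le T$. Applying Lemma 3.1(iv) between times $\varepsilon^2$ and $1$, we get
$$a^{-1}\le\varepsilon^{2-d}\big(A(1)^{-1}+2|\log\varepsilon|\big)\le\varepsilon^{3/2-d}$$
for small $\varepsilon$, which means that $\varepsilon\le r$. Applying it between times $s\in[h,t]$ and $1$, we get
$$|a/a_s-1|\le ar^{2-d}\log\frac{t\vee1}{r^2}=r^{1/2}\log\frac{t\vee1}{r^2}\lesssim r^{1/3}.$$
Since $r\to0$, the last assertion follows. $\square$

**4. Neighborhood measures.** By (3), we may realize a cluster of age $h=r^2$ rooted at $x$ as $\eta_h=h\,\eta_1((\,\cdot-x)/r)$, where $\eta_1$ is rooted at $0$. For $\varepsilon\le r$, we then have
$$\operatorname{supp}\eta_h\subset\operatorname{supp}\eta_h^\varepsilon\subset\{y;\,|y-x|\le r\rho\}.\tag{7}$$
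This leads to our basic estimate.

LEMMA 4.1. *Fix $t>0$, a bounded measure $\mu$ and a bounded Lipschitz function $f$. Then as $\varepsilon\to0$,*
$$E_\mu\big|a^{-1}\xi_t^\varepsilon f-\xi_tf\big|\lesssim a^{1/(3d)}.$$

PROOF. Take $\varepsilon$ so small that $\varepsilon\le r<1$ and $h<t$. Write $\xi_t=\sum_i\eta_h^i$, and put $\sigma=\sum_i(\eta_h^i)^\varepsilon$.

*Overlap.* Since $\xi_t^\varepsilon\le\sigma$, the total variation $\|\sigma-\xi_t^\varepsilon\|$ is the difference of the total masses. We have $E_\mu\|\sigma\|=a_hE_\mu\|\xi_{t-h}\|=a_h\|\mu\|$. By (5) and the inequality $1-e^{-y}\ge y-y^2$,
$$E_\mu\|\xi_t^\varepsilon\|\ge a_t\|\mu\|-\|\mu*u_t\|_2^2\ge a_t\|\mu\|-\|\mu\|^2\|u_t\|_2^2 .$$
Using Lemmas 3.1(iii) and 3.2, and noting that $a\le r^{1/2}$, we obtain
$$E_\mu\|\sigma-\xi_t^\varepsilon\|\le(a_h-a_t)\|\mu\|+t^{-d/2}a_t^2\|\mu\|^2\lesssim ar^{1/3}.\tag{8}$$

*Fluctuation.* Consider the signed measure $\gamma=\eta_h^\varepsilon-a_h\eta_h$. Its total mass is centered, since $E_x\gamma1=ha_h-a_hh=0$. By (7) we have $\|\eta_h^\varepsilon\|\lesssim r^d\rho^d$, and hence $a_h\lesssim r^{d-2}$. Therefore
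$$\|\gamma\|\lesssim r^dZ,\qquad Z=\rho^d+\|\eta_1\|,$$
where $\rho$ and $Z$ have finite moments of all orders by Lemma 2.2. Moreover, $|f-f(x)|\lesssim r\rho$ on the ball in (7). Thus, uniformly in $x$,
$$\begin{aligned}h^{-1}|E_x\gamma f|&=h^{-1}|E_x\gamma(f-f(x))|\lesssim r^{d-1}E_0(\rho Z)\lesssim r^{d-1},\\ h^{-1}E_x(\gamma f)^2&\lesssim r^{2d-2}E_0Z^2\lesssim r^{2d-2}.\end{aligned}$$
Given $\xi_{t-h}$, the variable $\sigma f-a_h\xi_tf=\sum_i\gamma^if$ is a Poisson sum. Its conditional mean and variance are the integrals of $h^{-1}E_x\gamma f$ and $h^{-1}E_x(\gamma f)^2$ against $\xi_{t-h}(dx)$. Hence, by Cauchy's inequality,
$$E_\mu|\sigma f-a_h\xi_tf|\lesssim r^{d-1}\big(\|\mu\|+\|\mu\|^{1/2}\big)\lesssim ar^{1/2}.\tag{9}$$

Finally, $|a_h-a|\,E_\mu|\xi_tf|\lesssim ar^{1/3}$ by Lemma 3.2. Combining this with (8) and (9) and dividing by $a$, we get a bound of order $r^{1/3}\le a^{1/(3d)}$. $\square$

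The asymptotic size of $a(\varepsilon)$ can now be read off. It serves only to make the normalization explicit.

LEMMA 4.2. *As $\varepsilon\to0$, we have:*

(i) $\varepsilon^{2-d}a(\varepsilon)\to c_d:=A(\infty)\in(0,\infty)$ *for $d\ge3$,*

(ii) $|\log\varepsilon|\,a(\varepsilon)\to2\pi$ *for $d=2$.*

PROOF. (i) By Lemma 3.1(iv), the function $1/A$ is nondecreasing and bounded on $[1,\infty)$. Now use (4).

(ii) By (5) and Lemma 4.1,
$$\|u_1\|_2\|p_1\|_2\ge\lambda(u_1p_1)\ge E_{\delta_0}\xi_1^\varepsilon p_1\sim aE_{\delta_0}\xi_1p_1=a\|p_1\|_2^2,$$
where $\|p_1\|_2^2=1/4\pi$. On the other hand, Lemmas 3.1(i) and 3.2 give
$$\|u_1\|_2^2\le\frac{a_h^2}{4\pi(1-h)}\sim\frac{a^2}{4\pi}.$$
Hence $\|u_1\|_2^2/a^2\to1/4\pi$. Writing $T=\varepsilon^{-2}$, we get from Lemma 3.1(ii) and (4), for almost every $T$,
$$\frac d{dT}\frac1{A(T)}=\frac{\|u_T^1\|_2^2}{A(T)^2}=\frac{\|u_1^\varepsilon\|_2^2}{T\,a(\varepsilon)^2}=\frac{1+o(1)}{4\pi T}.$$
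Integration yields $a(\varepsilon)=A(T)\sim4\pi/\log T=2\pi/|\log\varepsilon|$. $\square$

For unbounded initial measures, we also need to control the contribution of distant mass.

LEMMA 4.3. *For any $t>0$ and $B=B_0^b$, there exist $C<\infty$ and $\varepsilon_0\in(0,1)$, independent of $\mu$, such that*
$$E_\mu\xi_t^\varepsilon B\le Ca(\varepsilon)\,\mu p_{t+1},\qquad\varepsilon\le\varepsilon_0 .$$

PROOF. Put $g(x)=(u_h*1_B)(x)=h^{-1}E_x\eta_h^\varepsilon B$, and let $\varepsilon$ be small. For $|x|\le2b$, we have $g(x)\le a_h\lesssim ap_1(x)$. For $|x|>2b$, (7) shows that $\eta_h^\varepsilon B=0$ unless $r\rho>|x|/2$. In this case, Lemma 2.2 and (6) give
$$g(x)\lesssim r^{-2}e^{-c|x|^2/4r^2}\le r^{-2}e^{-cb^2/2r^2}e^{-|x|^2/2}\lesssim ap_1(x),$$
as soon as $4r^2\le c$. Thus $g\lesssim ap_1$ everywhere. By (5) and Lemma 3.1(i),
$$E_\mu\xi_t^\varepsilon B\le\mu(u_t*1_B)\le\mu(p_{t-h}*g)\lesssim a\,\mu p_{t+1-h}\lesssim a\,\mu p_{t+1}.\qquad\square$$

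**5. Lebesgue approximation.** We can now prove the main result.

THEOREM 5.1. *Consider a DW-process $\xi$ in $\mathbb R^d$, $d\ge2$, that is locally finite under $P_\mu$. For each $t>0$, we have as $\varepsilon\to0$*
$$\xi_t^\varepsilon/a(\varepsilon)\to\xi_t\quad\text{vaguely, a.s. and in }L^1.\tag{10}$$
*Equivalently, and in the same sense:*

(i) $c_d^{-1}\varepsilon^{2-d}\,\xi_t^\varepsilon\to\xi_t$ *for $d\ge3$,*

(ii) $(2\pi)^{-1}|\log\varepsilon|\,\xi_t^\varepsilon\to\xi_t$ *for $d=2$.*

*If $\mu$ is bounded, the convergence is weak, both a.s. and in $L^1$. If $\|\mu\|=1$, the weak statements also hold for $\eta_t$ under $P_\mu$.*

PROOF. By Lemma 4.2, it is enough to work with the normalization in (10).

*Bounded $\mu$.* By Lemma 3.2, we may choose $\varepsilon_n\downarrow0$ with $a(\varepsilon_n)=n^{-6d}$ for large $n$. Let $f\ge0$ be bounded and Lipschitz. Along $(\varepsilon_n)$, the errors in Lemma 4.1 are $O(n^{-2})$ and hence summable, so $\xi_t^{\varepsilon_n}f/a(\varepsilon_n)\to\xi_tf$ a.s. For $\varepsilon_{n+1}\le\varepsilon\le\varepsilon_n$, monotonicity gives
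$$\frac{\xi_t^{\varepsilon_{n+1}}f}{a(\varepsilon_n)}\le\frac{\xi_t^\varepsilon f}{a(\varepsilon)}\le\frac{\xi_t^{\varepsilon_n}f}{a(\varepsilon_{n+1})}.$$
Since $a(\varepsilon_{n+1})/a(\varepsilon_n)\to1$, we conclude that $\xi_t^\varepsilon f/a\to\xi_tf$ a.s. as $\varepsilon\to0$.

Apply this to $f=1$ and to a countable family of Lipschitz functions in $C_K$ that determines vague convergence. The a.s. weak convergence follows. For $f\in C_b$, the variables $\xi_t^\varepsilon f/a$ are dominated by a constant multiple of $\|\xi_t^\varepsilon\|/a$, which converges in $L^1$ by Lemma 4.1. They are therefore uniformly integrable along any sequence $\varepsilon\to0$, and so they also converge in $L^1$.

*Clusters.* If $\|\mu\|=1$, then with probability $t^{-1}e^{-1/t}$ the measure $\xi_t$ consists of exactly one cluster of age $t$, whose conditional law is $P_\mu\{\eta_t\in\cdot\}$. Hence
$$P_\mu\{\eta_t\in\cdot\}\le te^{1/t}P_\mu\{\xi_t\in\cdot\},$$
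and both modes of convergence carry over to $\eta_t$.

*General $\mu$.* Let $\mu'$ be the restriction of $\mu$ to $B_0^n$, and put $\mu''=\mu-\mu'$. By Lemma 2.1, $\mu'$ is bounded and $\mu''p_{t+1}\to0$ as $n\to\infty$. Write $\xi_t=\xi_t'+\xi_t''$ for the corresponding decomposition. Given $f\in C_K$, choose $B=B_0^b$ with $\operatorname{supp}f\subset B_0^{b-2}$, and let $\varepsilon_0$ be as in Lemma 4.3.

On the event $\{\xi_t''B_0^{b-1}=0\}$, we have $\xi_tf=\xi_t'f$ and $\xi_t^\varepsilon f=(\xi_t')^\varepsilon f$ for all $\varepsilon\le1$. Hence $\xi_t^\varepsilon f/a\to\xi_tf$ a.s. on this event. On its complement, $(\xi_t'')^{\varepsilon_0}B\ge\lambda B_0^{\varepsilon_0}$. By Markov's inequality and Lemma 4.3, the complement has probability $O(\mu''p_{t+1})$. Letting $n\to\infty$, and then letting $f$ range over a countable determining family, we obtain the a.s. vague convergence.

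Finally, $0\le\xi_t^\varepsilon-(\xi_t')^\varepsilon\le(\xi_t'')^\varepsilon$. Using the bounded case, Lemma 4.3 and the bound $f\lesssim p_1$, we get
$$\limsup_{\varepsilon\to0}E_\mu|a^{-1}\xi_t^\varepsilon f-\xi_tf|\le\limsup_{\varepsilon\to0}a^{-1}E_{\mu''}\xi_t^\varepsilon f+E_{\mu''}\xi_tf\lesssim\mu''p_{t+1},$$
with a constant independent of $n$. Letting $n\to\infty$ proves the convergence in $L^1$. $\square$

Our normalizations agree with those of [7]. For $d=2$, the function used there is by definition $m(\varepsilon)=|\log\varepsilon|\,a(\varepsilon)$, so (10) is exactly Theorem 7.1(ii) of [7]. For $d\ge3$, the constant of [7] is specified by the uniform limit
$$\varepsilon^{2-d}P_\mu\{\xi_tB_x^\varepsilon>0\}\to c_d(\mu*p_t)(x)$$
for bounded $\mu$. Integrating against $f\in C_K$ and comparing with the expected value of (i), we see that it equals our $c_d$.
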